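\documentclass[12pt]{article}

\usepackage[a4paper,left=30mm,right=20mm,top=20mm,bottom=20mm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Lg}{{\cal L}}

\title{Direct peak of associated $\gamma$~$+$~jet photoproduction at next-to-next-to-leading logarithmic accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
{\bf Abstract}
\end{center}

The $x_\gamma^{\rm LO}$ spectrum and the photon--jet correlations measured in photoproduction at HERA have so far been calculated at next-to-leading order or simulated with parton showers. We derive an all-order factorization formula for their joint distribution near $x_\gamma^{\rm LO}=1$, $\Delta\phi=\pi$, with the jet algorithm and the photon isolation of the H1 measurement. An exact kinematic identity shows that $1-x_\gamma^{\rm LO}$ measures the transverse momentum of the radiation outside the jet and the invariant mass of the collinear radiation inside it. The formula therefore contains the standard transverse momentum dependent (TMD) quark density and the inclusive jet function, and it is free of non-global logarithms. We calculate the one new ingredient, a soft function, at one loop with its full dependence on the jet radius, and resum the cross section at next-to-next-to-leading logarithmic accuracy. We also give the two-loop logarithms and a closed expression for the asymmetry of the peak. The results are analytical; no comparison with data is made.

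\vspace{0.5cm}

\noindent
{\it Keywords:} prompt photon production, photoproduction, TMD factorization, Sudakov resummation, jets

\section{Introduction} \indent

A prompt photon leaves the hard collision without hadronizing, and the jet that recoils against it records the accompanying QCD radiation. In electron-proton collisions with a quasi-real exchanged photon this final state was measured by the H1~\cite{H1} and ZEUS~\cite{ZEUS} Collaborations, and it will be accessible at the Electron-Ion Collider. To separate Compton scattering, $\gamma+q\to\gamma+q$, from the resolved photon subprocesses, H1 used the estimator proposed in~\cite{ABFG},
\begin{equation}
x_\gamma^{\rm LO}=\frac{E_T\,(e^{-\eta^\gamma}+e^{-\eta^{\rm jet}})}{2yE_e},
\label{eq:xLO}
\end{equation}
where $E_T$ is the transverse energy of the produced photon and $yE_e$ is the energy of the incoming one. The distributions in the azimuthal separation $\Delta\phi$ and in $p_\perp=E_T|\sin\Delta\phi|$ were measured separately for $x_\gamma^{\rm LO}>0.8$. At lowest order all Compton events have $x_\gamma^{\rm LO}=1$ and $\Delta\phi=\pi$. Radiation turns this point into a peak of finite width, which we call the direct peak.

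In collinear factorization the process is known at next-to-leading order (NLO)~\cite{FGH1,FGH2,KZ}. A fixed-order calculation cannot give the shape of the peak, since each power of $\alpha_s$ comes with two logarithms of the distance from the Born point. In the $k_T$-factorization approach~\cite{LMZ} some of these terms are generated by the TMD parton densities. The most complete calculation of this kind is due to Lipatov and Malyshev~\cite{LM}, who combined lowest-order off-shell matrix elements with a TMD parton shower. They obtained a broader $x_\gamma^{\rm LO}$ spectrum, closer to the data, and described the $p_\perp$ spectrum of the direct sample better than NLO does. The logarithmic accuracy of that simulation has not been established, and it does not contain the finite virtual correction to Compton scattering. Threshold resummation exists for the inclusive photon spectrum~\cite{CMN}, and NLO matching to showers for jet photoproduction~\cite{NLOPS}. We know of no analytical resummation for the direct peak.

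The usual obstacle is that correlations involving a jet contain non-global logarithms~\cite{DS}, as does the photon--jet or lepton--jet momentum imbalance~\cite{imbalance}. They are absent for the winner-take-all axis, with which N$^3$LL accuracy has been reached in deep inelastic scattering~\cite{WTA}, but the HERA photon measurements did not use that axis. The work closest to ours is that of Banfi, Dasgupta and Delenda~\cite{BDD}. They noticed that the $E_T$-weighted recombination used by H1 makes the azimuthal decorrelation of dijets a global observable, and resummed it at next-to-leading logarithmic (NLL) accuracy.

Here we apply their idea to both coordinates of the jet axis. At fixed photon momenta, (\ref{eq:xLO}) is a measurement of the jet pseudorapidity, and we find that its response to collinear radiation is just the jet mass. The peak is then described by two universal functions, the TMD quark density and the inclusive jet function.\footnote{Sectors of transverse momentum type and of invariant mass type also occur together in the factorization of transverse thrust~\cite{BG}.} Their anomalous dimensions are known, so a one-loop calculation of the soft function is enough to reach next-to-next-to-leading logarithmic (NNLL) accuracy. The main results are Eqs.~(\ref{eq:fact}), (\ref{eq:S}) and (\ref{eq:NNLL}).

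Section~2 contains the derivation of the factorization formula and of its ingredients. In Section~3 we resum the cross section, check it at first order and discuss its consequences and limitations. We conclude in Section~4.

\section{Theoretical framework} \indent

We consider $\gamma p$ scattering with a real photon; the $ep$ cross section follows by integration with the Weizs\"acker--Williams flux. All particles are massless, and the proton, of momentum $P$, moves in the positive $z$ direction. The two photon momenta define
\begin{equation}
\bar v=1-v=\frac{E_Te^{-\eta^\gamma}}{2yE_e},\quad M^2=\frac{E_T^2}{\bar v},\quad
\hat s=\frac{M^2}{v},\quad x=\frac{\hat s}{4yE_eE_p},\quad E_Te^{-\eta_0}=2yE_ev .
\label{eq:kin}
\end{equation}
At the Born level a quark of momentum $p=xP$ is scattered to a momentum $p'$ with pseudorapidity $\eta_0$, and $2p\cdot p'=M^2=-\hat t$. The Born cross section is
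\begin{equation}
\frac{d\sigma}{dx\,dv}=\sigma_0\sum_q e_q^4f_q(x),\qquad
\sigma_0=\frac{2\pi\alpha^2}{\hat s}\,\frac{1+\bar v^2}{\bar v},
\end{equation}
where the sum runs over quarks and antiquarks.

Following H1, we use massless jets from the inclusive $k_T$ algorithm of radius $R$. The coordinates $\eta^{\rm jet}$ and $\phi^{\rm jet}$ are the $E_T$-weighted averages over the constituents~\cite{kt}. The photon takes part in the clustering, and it is isolated if the hadronic transverse energy in its own jet is below $\varepsilon_\gamma E_T$. In~\cite{H1}, $R=1$ and $\varepsilon_\gamma=1/9$. We take $R<\pi/2$ and count $R$, $v$ and $\bar v$ as quantities of order one. The Born configuration is assumed to lie well inside the jet acceptance.

We describe the jet direction by the two-dimensional vector
\begin{equation}
\bl=(\ell_1,\ell_2)=E_T\left(e^{\eta^{\rm jet}-\eta_0}+\cos\Delta\phi,\ \sin\Delta\phi\right),\qquad
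\Delta\phi=\phi^\gamma-\phi^{\rm jet},
\label{eq:ell}
\end{equation}
which vanishes only at the Born point. The peak region is $|\bl|\sim\lambda E_T$ with $\lambda\ll1$, and we require $\varepsilon_\gamma\gtrsim\lambda$. Since $x_\gamma^{\rm LO}=\bar v+ve^{\eta_0-\eta^{\rm jet}}$, the measured variables are
\begin{equation}
1-x_\gamma^{\rm LO}=\frac{v\,\ell_1}{E_T}+{\cal O}(\lambda^2),\qquad p_\perp=|\ell_2|.
\label{eq:obs}
\end{equation}

Let $\eta_i$ and $\phi_i$ be the pseudorapidity and azimuth of hadron $i$ {\it relative to the jet axis}. Conservation of $E-p_z$ and of transverse momentum gives, for sums over all hadrons including the proton remnant,
\begin{equation}
\sum_ik_{Ti}e^{-\eta_i}=E_Te^{\eta^{\rm jet}-\eta_0},\qquad
\sum_ik_{Ti}(\cos\phi_i,\sin\phi_i)=-E_T(\cos\Delta\phi,\sin\Delta\phi).
\end{equation}
The definition of the axis reads $\sum_{i\in{\rm jet}}k_{Ti}(\eta_i,\phi_i)=0$. Inserting the conservation laws into (\ref{eq:ell}) and adding this zero, we obtain the exact identity
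\begin{gather}
\bl=\sum_{i\notin{\rm jet}}k_{Ti}\,\bh^{\rm out}(\eta_i,\phi_i)+\sum_{i\in{\rm jet}}k_{Ti}\,\bh^{\rm in}(\eta_i,\phi_i),
\label{eq:identity}\\
\bh^{\rm out}=\left(e^{-\eta}-\cos\phi,\ -\sin\phi\right),\qquad
\bh^{\rm in}=\left(e^{-\eta}+\eta-\cos\phi,\ \phi-\sin\phi\right).\nonumber
\end{gather}
Its second component is the weight found in~\cite{BDD}. The first one is what makes the present calculation possible. With $w=\eta+i\phi$ we have
\begin{equation}
h_1^{\rm in}=(e^{-\eta}-1+\eta)+(1-\cos\phi)>0\quad(w\neq0),\qquad
\bh^{\rm in}=\left(\tfrac12|w|^2,\,0\right)+{\cal O}(|w|^3).
\label{eq:positive}
\end{equation}
Thus a small value of $\ell_1$ restricts the radiation inside the jet as well as outside it.

To see the meaning of $\bh^{\rm out}$, align $p'$ with the jet axis, write $k=\alpha_kp+\beta_kp'+k_\perp$, and introduce the complex variable $u=e^w-1$. We identify complex numbers with two-dimensional vectors. From $p\cdot k/p\cdot p'=k_Te^{-\eta}/E_T$ and $p'\cdot k=E_Tk_T(\cosh\eta-\cos\phi)$ it follows that
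\begin{equation}
\beta_k=\frac{k_Te^{-\eta}}{E_T},\quad \bk_\perp=\beta_kE_Tu=-k_T\bh^{\rm out},\quad
\frac{p'\cdot k}{E_T}=\frac{|\bk_\perp||u|}{2},\quad
Y\equiv\frac12\ln\frac{\alpha_k}{\beta_k}=\ln\frac{E_T|u|}{M}.
\label{eq:sudakov}
\end{equation}
So a particle outside the jet contributes, up to a sign, its transverse momentum with respect to the dipole $(p,p')$. This is the same measurement as in semi-inclusive deep inelastic scattering (SIDIS).

We now isolate the terms that are singular at $\bl\to0$. We use the standard analysis of leading regions~\cite{Collins} in the language of soft-collinear effective theory~\cite{SCET}, and our derivation has the level of rigour of that method.

By (\ref{eq:positive}) and (\ref{eq:sudakov}), an energetic particle contributes an amount of order $E_T$ to $\bl$ unless it is collinear to $p$ or $p'$. Events with such particles reach the peak only through accidental cancellations, at the cost of a power of $\lambda$. Resolved photon and fragmentation contributions are suppressed too. If a parton carries a fraction $z$ of the incoming photon, or the produced photon carries a fraction $z$ of a parton, then $x_\gamma^{\rm LO}=z$ at lowest order, and the peak corresponds to $1-z\sim\lambda$. The splittings $\gamma\to q$ and $q\to\gamma$ have no pole at $z=1$, because the particle that becomes soft is a quark. These contributions are therefore of relative order $\lambda$, up to logarithms.

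Three kinds of radiation remain.
\begin{itemize}
\item Particles collinear to the proton, with $k_T\sim\lambda E_T$. They lie outside the jet and contribute $-\bk_B$, where $\bk_B$ is their total transverse momentum.
\item Soft particles, with all momentum components of order $\lambda E_T$. They contribute a vector $\bl_S$, given by (\ref{eq:identity}) without expansion.
\item Energetic particles collinear to the jet. By (\ref{eq:positive}) they have $|w|\sim\lambda^{1/2}$.
\end{itemize}
The squared invariant mass of the last group is
\begin{equation}
m^2\simeq\sum_{i<j}k_{Ti}k_{Tj}|w_i-w_j|^2\simeq E_T\sum_ik_{Ti}|w_i|^2-\Big|\sum_ik_{Ti}w_i\Big|^2 .
\end{equation}
The last sum is balanced by the soft constituents of the jet, so its square is of order $\lambda^2E_T^2$ and is negligible against $m^2\sim\lambda E_T^2$. At leading power, therefore,
\begin{equation}
\bl=-\bk_B+\left(\frac{m^2}{2E_T},\,0\right)+\bl_S .
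\label{eq:sum}
\end{equation}

The jet algorithm does not couple the three terms. Clustering distances that involve a soft particle are of order $\lambda^2E_T^2$. Those between two jet-collinear particles are of order $\lambda E_T^2$, and their distances to the beam are of order $E_T^2$. Hence the soft particles are clustered first, and then all jet-collinear particles merge into one jet. A soft particle sees each of them at $w=0$, up to corrections of order $\lambda^{1/2}$. The proton-collinear particles are a rapidity interval $\ln(1/\lambda)$ away. The assignment of the soft particles is thus obtained by running the algorithm on them alone, together with two infinitely energetic particles in the jet and photon directions. The same holds for the isolation condition $\Theta_{\rm iso}$.

The amplitude factorizes as in SIDIS. Both photons attach to the hard subgraph. In the quark channel, chirality conservation leaves the operators $\bar\chi_{p'}\gamma_\perp^\mu(1\pm\gamma_5)\chi_p$, where $\chi$ denotes a gauge-invariant collinear quark field. These are the operators onto which the electroweak current is matched; only their coefficients differ. Just one coloured parton enters the collision, so the Glauber region is avoided by the same contour deformation as in SIDIS~\cite{Collins,CM}. That deformation acts on virtual momenta and does not depend on the measurement. Soft gluons then decouple into two Wilson lines ${\cal W}_p$ and ${\cal W}_{p'}$.

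Momentum conservation along $p$ fixes the quark momentum fraction to $x+{\cal O}(\lambda)$. Its other components fix the energy and direction of the jet-collinear system and leave $m^2$ free. The sums over the three kinds of final states are now independent. The first gives the unsubtracted TMD quark density $B_q$, and the jet-collinear one gives the inclusive jet function $J(m^2)$. The latter has no chiral-odd part, so only the unpolarized density appears. The soft sum gives
\begin{equation}
{\cal S}(\bb)=\frac1{N_c}\sum_X{\rm Tr}\,\langle0|{\cal W}_p^\dagger{\cal W}_{p'}|X\rangle\langle X|{\cal W}_{p'}^\dagger{\cal W}_p|0\rangle\,
e^{i\bb\cdot\bl_S(X)}\,\Theta_{\rm iso}(X),
\end{equation}
where $\bb=(b_1,b_2)$ is Fourier conjugate to $\bl$. By (\ref{eq:sum}), the cross section is a product in $\bb$ space.

The function ${\cal S}$ has a rapidity divergence only at $Y\to+\infty$, where by (\ref{eq:sudakov}) its measurement is that of SIDIS. We absorb it by writing $B_q{\cal S}=f_qS$. Here $f_q(x,b;\mu,\zeta)$, with $b=|\bb|$, is the standard subtracted TMD density~\cite{Collins}. For $\zeta=M^2e^{-2Y_c}$ it contains, at one loop, the soft radiation with $Y>Y_c$. We arrive at the factorization formula
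\begin{gather}
\frac{d\sigma}{dx\,dv\,d^2\bl}=\int\frac{d^2\bb}{(2\pi)^2}\,e^{-i\bb\cdot\bl}\,\tilde\sigma(\bb),\nonumber\\
\tilde\sigma(\bb)=\sigma_0\sum_qe_q^4\,H_q(v,M,\mu)\,f_q(x,b;\mu,\zeta)\,J(b_1,\mu)\,S(\bb;\mu,\zeta),
\label{eq:fact}
\end{gather}
which holds to all orders in $\alpha_s$ at leading power in $\lambda$. The hard function $H_q$ is the squared matching coefficient, normalized to one at lowest order, and $J(b_1)=\int dm^2\,J(m^2)\exp(ib_1m^2/2E_T)$. The gluon channel starts at relative order $\alpha_s^2$ and is discussed in Section~3.

From now on we place the rapidity cut at $|u|=R$, which means $\sqrt\zeta=M^2/(E_TR)$. We use the notation
\begin{gather}
b_0=2e^{-\gamma_E},\qquad \mu_b=\frac{b_0}{b},\qquad \bar b=\frac{-i(b_1+i0)}{b_0},\qquad a=\frac{\alpha_s(\mu)}{4\pi},\nonumber\\
L_H=\ln\frac{M^2}{\mu^2},\qquad L_J=\ln\frac{E_T}{\bar b\mu^2},\qquad L_S=\ln(R\,\bar b\mu).
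\end{gather}
The hard function evolves like the squared spacelike quark form factor, since the operators are the same. The known evolution equations are~\cite{BNP,Collins,ESV}
\begin{gather}
\frac{d\ln H_q}{d\ln\mu}=2\Gamma_cL_H+2\gamma^V,\qquad
\frac{d\ln J}{d\ln\mu}=-2\Gamma_cL_J-2\gamma^J,\nonumber\\
\frac{d\ln f_q}{d\ln\mu}=\Gamma_c\ln\frac{\mu^2}{\zeta}-\gamma^V,\qquad
\frac{\partial\ln f_q}{\partial\ln\sqrt\zeta}=K(b,\mu).
\label{eq:RG}
\end{gather}
The product (\ref{eq:fact}) does not depend on $\mu$, and $L_H-L_J+\ln(\mu/\sqrt\zeta)=L_S$. Hence, to all orders,
\begin{equation}
\frac{d\ln S}{d\ln\mu}=-2\Gamma_cL_S+2\gamma^J-\gamma^V .
\label{eq:RGS}
\end{equation}
This is the anomalous dimension of one hemisphere of the thrust soft function~\cite{BS}. Clustering and isolation do not enter it.

Both the Wilson lines and our rapidity cut are specified by directions alone. So $S$ depends only on $\mu\bb$, $R$, $\varepsilon_\gamma E_Tb$ and $\eta^\gamma-\eta_0$. The third argument is of order one or larger, and the isolation becomes irrelevant when it is large. At $\mu=\mu_b$ the soft function therefore contains no logarithms of $\lambda$ at any order. All such logarithms follow from (\ref{eq:RG}), and there are no non-global or clustering logarithms.

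We turn to the one-loop ingredients. The jet function and the small-$b$ limit of the TMD density are~\cite{BNP,ESV}
\begin{gather}
J=1+a\left[C_F(2L_J^2-3L_J)+c_J\right],\qquad c_J=C_F\left(7-\tfrac{2\pi^2}{3}\right),\label{eq:J}\\
f_q(x,b;\mu_b,\mu_b^2)=(C\otimes f)_q\equiv\sum_j\int_x^1\frac{dz}{z}\,C_{qj}(z)f_j(x/z,\mu_b),\nonumber\\
C_{qq}=\delta(1-z)+aC_F\left[2(1-z)-\tfrac{\pi^2}{6}\delta(1-z)\right],\qquad C_{qg}=4aT_Fz(1-z).\label{eq:C}
\end{gather}

The hard function follows by crossing from the one-loop result for $q\bar q\to\gamma\gamma$~\cite{AGT,Catani}. Let $s$ be the invariant of the two quarks and $t$, $u$ the other two Mandelstam invariants (in this paragraph only). The virtual correction factor, divided by that of the squared form factor at the same $s$, is finite and equals $1+2aC_Fr$, where
\begin{equation}
r=1+{\rm Re}\,\frac{(s^2+t^2)(X_t^2+\pi^2)+u(3u+2t)X_t+(t\leftrightarrow u)}{t^2+u^2}
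\end{equation}
and $X_t=\ln(-t-i0)-\ln(-s-i0)$. For Compton scattering $(s,t,u)=\hat s\,(-v,1,-\bar v)$, so $X_t=-\ln v-i\pi$ and $X_u=\ln(\bar v/v)$. With the spacelike form factor of~\cite{BNP} this gives
\begin{gather}
H_q=1+2aC_F\left[-L_H^2+3L_H-8+\frac{\pi^2}{6}+r(v)\right],\label{eq:H}\\
r(v)=1+\frac{(1+v^2)\ln^2v+\bar v(3v-1)\ln v+(v^2+\bar v^2)\left(\ln^2\frac{\bar v}{v}+\pi^2\right)+(1+2v)\ln\frac{\bar v}{v}}{1+\bar v^2}.\nonumber
\end{gather}

It remains to calculate $S$. The probability of emitting one soft gluon is
\begin{equation}
dn=\frac{\alpha_sC_F}{\pi^2}\frac{dk_T}{k_T}\,W\,d\eta\,d\phi
=\frac{\alpha_sC_F}{\pi^2}\frac{d|\bk_\perp|}{|\bk_\perp|}\frac{d^2u}{|u|^2},\qquad
W=\frac{e^\eta}{2(\cosh\eta-\cos\phi)} .
\label{eq:dn}
\end{equation}
The gluon joins the jet if $|w|<R$. In the $u$ plane we write the boundary of this region as\footnote{The region is star-shaped, so $t(\psi)$ is single-valued and analytic. Indeed, $d\ln u/d\ln w=w/(1-e^{-w})$, and the Taylor series of this function shows that it differs from 1 by at most $1+R/2-(R/2)\cot(R/2)<1$.}
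\begin{equation}
u=R\,e^{t(\psi)+i\psi},\qquad\left|\ln\left(1+Re^{t(\psi)+i\psi}\right)\right|=R .
\label{eq:t}
\end{equation}
We first evaluate a simplified measurement, which carries all the divergences, and then add three finite corrections.

In the simplified measurement the jet is the disc $|u|<R$, a gluon inside it contributes $(p'\cdot k/E_T,0)$, and there is no isolation. The region $|u|>R$ is then exactly the part included in $f_q$. By (\ref{eq:sudakov}), the interior gives in $4-2\epsilon$ dimensions, with $\rho=e^{-\gamma_E}R\,\bar b$,
\begin{align}
&\frac{\alpha_sC_F}{\pi}\frac{(\mu^2e^{\gamma_E})^\epsilon}{\Gamma(1-\epsilon)}
\int_0^\infty\frac{dk^2}{(k^2)^{1+\epsilon}}\int_{-\infty}^0dY'\left[\exp\left(-\rho\,ke^{Y'}\right)-1\right]\nonumber\\
&\qquad=\frac{\alpha_sC_F}{\pi}\frac{e^{\epsilon\gamma_E}\Gamma(-2\epsilon)}{\epsilon\,\Gamma(1-\epsilon)}(\rho\mu)^{2\epsilon}
=aC_F\left[-\frac{2}{\epsilon^2}-\frac{4L_S}{\epsilon}-4L_S^2-\frac{\pi^2}{2}\right]+{\cal O}(\epsilon).
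\label{eq:hemi}
\end{align}
The corrections can be evaluated in four dimensions by means of
\begin{equation}
\int_0^\infty\frac{dk}{k}\left(e^{ikc}-e^{ikc'}\right)=\Lg(c')-\Lg(c),\qquad
\Lg(c)=\ln|c|-\frac{i\pi}{2}\,{\rm sgn}\,c .
\end{equation}
We quote them in units of $\alpha_sC_F/\pi^2$.

First we move the boundary from $|u|=R$ to (\ref{eq:t}). Between the two curves the phase per unit $|\bk_\perp|$ changes from $-\bb\cdot{\mathbf e}_\psi$, with ${\mathbf e}_\psi=(\cos\psi,\sin\psi)$, to $b_1|u|/2$. Integration over $\ln|u|$ gives
\begin{equation}
\Phi_1=\int_0^{2\pi}d\psi\left\{t(\psi)\left[\Lg(-\bb\cdot{\mathbf e}_\psi)-\Lg(b_1R/2)\right]-\tfrac12t^2(\psi)\right\}.
\label{eq:Phi1}
\end{equation}
Next we restore the true weight inside the jet:
\begin{equation}
\Phi_2=\int_{|w|<R}d\eta\,d\phi\;W\left[\Lg\big(b_1(\cosh\eta-\cos\phi)\big)-\Lg(\bb\cdot\bh^{\rm in})\right].
\label{eq:Phi2}
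\end{equation}
For $b_1\neq0$ the bracket is ${\cal O}(|w|)$ by (\ref{eq:positive}), while $W\simeq1/|w|^2$, so the integral converges absolutely. Finally we remove the gluons with $k_T>\varepsilon_\gamma E_T$ from the disc $D_\gamma$ of radius $R$ around the photon at $(\eta^\gamma-\eta_0,\pi)$. This disc does not overlap the jet, and
\begin{equation}
\Phi_3=-\int_{D_\gamma}d\eta\,d\phi\;W\int_{\varepsilon_\gamma E_T}^\infty\frac{dk}{k}\,e^{ik\,\bb\cdot\bh^{\rm out}} .
\label{eq:Phi3}
\end{equation}
The renormalized soft function is thus
\begin{equation}
S=1+a\left[-4C_FL_S^2+c_S\right],\qquad
c_S=C_F\left[-\frac{\pi^2}{2}+\frac4\pi\left(\Phi_1+\Phi_2+\Phi_3\right)\right].
\label{eq:S}
\end{equation}
It satisfies (\ref{eq:RGS}), which was not used in its calculation. This verifies the cancellation of all one-loop poles in (\ref{eq:fact}).

For the $x_\gamma^{\rm LO}$ spectrum only $b_2=0$ is needed, and $\Phi_{1,2}$ then depend only on $R$ and on the sign of $b_1$. Equation (\ref{eq:t}) is equivalent to $t={\rm Re}\,(u/2-5u^2/24+u^3/8+\dots)$, and iteration gives
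\begin{equation}
t=\frac R2\cos\psi+R^2\left(\frac18-\frac{\cos2\psi}{12}\right)+\frac{R^3}{64}(\cos3\psi-\cos\psi)+{\cal O}(R^4).
\end{equation}
In (\ref{eq:Phi2}) we put $\eta=|w|\cos\chi$. The bracket is $\frac13|w|\cos^3\chi+\frac1{18}|w|^2\cos^6\chi+\dots$, and $W=(1+\eta+\dots)/|w|^2$. The integrations yield
\begin{gather}
{\rm Im}\,\Phi_1=\pi N\,{\rm sgn}\,b_1,\qquad
N=\int_{-\pi/2}^{\pi/2}t\,d\psi=R+\frac{\pi R^2}{8}-\frac{R^3}{24}+{\cal O}(R^4),\nonumber\\
{\rm Re}\,\Phi_1=-\pi R^2\left(\frac5{24}+\frac{\ln R}{4}\right)+{\cal O}(R^4\ln R),\qquad
\Phi_2=\frac{41\pi R^2}{288}+{\cal O}(R^4).
\label{eq:N}
\end{gather}

\section{Analytical results} \indent

We evaluate each factor of (\ref{eq:fact}) at the scale where it has no large logarithms: $\mu_H=M$ for the hard function, $\mu_J=\sqrt{E_T\mu_b}$ for the jet function, and $\mu_b$ for the other two. Integrating (\ref{eq:RG}), we obtain the resummed cross section
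\begin{gather}
\tilde\sigma(\bb)=\sigma_0\sum_qe_q^4\,H_q(\mu_H)\,J(b_1,\mu_J)\,S(\bb;\mu_b)\,(C\otimes f)_q(x,\mu_b)\;e^{-{\cal R}(\bb)},
\label{eq:NNLL}\\
{\cal R}=2\int_{\mu_b}^{\mu_H}\frac{d\mu}{\mu}\left[\Gamma_cL_H+\gamma^V\right]
-2\int_{\mu_b}^{\mu_J}\frac{d\mu}{\mu}\left[\Gamma_cL_J+\gamma^J\right]
-K(b,\mu_b)\ln\frac{M^2}{E_TR\,\mu_b}.\nonumber
\end{gather}
The anomalous dimensions are expanded as $\Gamma_c=\sum_n\Gamma_na^{n+1}$, and likewise for $\gamma^V$, $\gamma^J$ and $K(b,\mu_b)$. With $T=T_Fn_f$, the coefficients we need are~\cite{MVV,BNP,ESV}
\begin{align}
\Gamma_0&=4C_F,\qquad\gamma_0^V=-6C_F,\qquad\gamma_0^J=-3C_F,\qquad K_0=0,\nonumber\\
\Gamma_1&=4C_F\left[\left(\tfrac{67}{9}-\tfrac{\pi^2}{3}\right)C_A-\tfrac{20}{9}T\right],\qquad
K_1=C_F\left[\left(28\zeta_3-\tfrac{808}{27}\right)C_A+\tfrac{224}{27}T\right],\nonumber\\
\gamma_1^V&=C_F\left[(4\pi^2-3-48\zeta_3)C_F+\left(52\zeta_3-\tfrac{961}{27}-\tfrac{11\pi^2}{3}\right)C_A+\left(\tfrac{260}{27}+\tfrac{4\pi^2}{3}\right)T\right],\nonumber\\
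\gamma_1^J&=C_F\left[\left(2\pi^2-\tfrac32-24\zeta_3\right)C_F+\left(40\zeta_3-\tfrac{1769}{54}-\tfrac{11\pi^2}{9}\right)C_A+\left(\tfrac{242}{27}+\tfrac{4\pi^2}{9}\right)T\right],\nonumber\\
\Gamma_2&=4C_F\Big[\left(\tfrac{245}{6}-\tfrac{134\pi^2}{27}+\tfrac{11\pi^4}{45}+\tfrac{22}{3}\zeta_3\right)C_A^2+\left(\tfrac{40\pi^2}{27}-\tfrac{418}{27}-\tfrac{56}{3}\zeta_3\right)C_AT\nonumber\\
&\qquad\qquad+\left(16\zeta_3-\tfrac{55}{3}\right)C_FT-\tfrac{16}{27}T^2\Big].
\end{align}
They are to be combined with the one-loop functions (\ref{eq:J}), (\ref{eq:C}), (\ref{eq:H}) and (\ref{eq:S}), the three-loop running coupling and NLO parton densities. The exponent of each flavour term then contains all contributions $\alpha_s^nL^m$ with $m\geq n-1$, where $L=\ln(E_T/\mu_b)$. This is NNLL accuracy, with the full dependence on $N_c$ and $R$.

By (\ref{eq:obs}), the two H1 distributions follow from
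\begin{gather}
\frac{d\sigma}{dx\,dv\,dx_\gamma^{\rm LO}}=\frac{E_T}{v}\int\frac{db_1}{2\pi}\,e^{-ib_1E_T(1-x_\gamma^{\rm LO})/v}\,\tilde\sigma(b_1,0),
\label{eq:xspec}\\
\frac{d\sigma(x_\gamma^{\rm LO}>x_c)}{dx\,dv\,dp_\perp}=2\int\frac{d^2\bb}{(2\pi)^2}\,\frac{i\,e^{-ib_1\ell_c}}{b_1+i0}\cos(b_2p_\perp)\,\tilde\sigma(\bb),\qquad
\ell_c=\frac{(1-x_c)E_T}{v}.
\label{eq:pspec}
\end{gather}
The $\Delta\phi$ spectrum is (\ref{eq:pspec}) with $p_\perp=E_T|\pi-\Delta\phi|$. We have extended the $\ell_1$ integration in (\ref{eq:pspec}) to $-\infty$. The error is a power correction, because negative $\ell_1$ can only come from recoil, whose density falls as $1/|\bl|^2$ up to logarithms. The integrand is well defined at $b_1=0$ for $b_2\neq0$: every factor that is not smooth there is a boundary value from ${\rm Im}\,b_1>0$. For $\Phi_2$ and $\Phi_3$ this follows from $h_1^{\rm in}>0$ in the jet and $h_1^{\rm out}>\cos R$ in $D_\gamma$.

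The box subprocess $\gamma+g\to\gamma+g$ is formally beyond this accuracy, but it amounts to about 10\% of the cross section~\cite{H1}. It also has a single incoming coloured parton, so the derivation applies with adjoint Wilson lines. At NLL accuracy it is given by (\ref{eq:NNLL}) with the lowest-order box cross section in place of $\sigma_0e_q^4H_q$, the gluon density, $J=S=1$, $C_F\to C_A$ in $\Gamma_{0,1}$, and $\gamma_0^V=2\gamma_0^J=-2\beta_0$, where $\beta_0=11C_A/3-4T/3$. Linearly polarized gluons enter one order later. The power-suppressed terms, which include the resolved and fragmentation contributions, are restored by the usual matching: one adds the NLO result~\cite{FGH2} and subtracts the expansion of the resummed formula to the same order.

Let us expand (\ref{eq:NNLL}). We set $\mu=E_T$, $\bar L=\ln(E_T\bar b)$, $L_S=\bar L+\ln R$ and $\xi=\ln(R\bar v)$. Solving (\ref{eq:RG}) and (\ref{eq:RGS}) with $da/d\ln\mu=-2\beta_0a^2$, we find
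\begin{equation}
\tilde\sigma=\sigma_0\sum_qe_q^4\,H_q(E_T)\,(C\otimes f)_q(x,\mu_b)\exp\left(aF_1+a^2F_2+\dots\right),
\end{equation}
where
\begin{align}
F_1&=C_F\left[2\bar L^2+3\bar L-4L_S^2-4L^2+(8\xi+6)L\right]+c_J+c_S,\label{eq:F1}\\
F_2&=\tfrac16\beta_0\Gamma_0\bar L^3+\tfrac12(\Gamma_1-\beta_0\gamma_0^J)\bar L^2-(\gamma_1^J-\beta_0c_J)\bar L\nonumber\\
&\quad-\tfrac23\beta_0\Gamma_0L_S^3-\Gamma_1L_S^2+(2\beta_0c_S+2\gamma_1^J-\gamma_1^V)L_S\nonumber\\
&\quad-\tfrac43\beta_0\Gamma_0L^3+(2\beta_0\Gamma_0\xi-\beta_0\gamma_0^V-\Gamma_1)L^2+(2\Gamma_1\xi-\gamma_1^V+K_1)L+{\cal O}(L^0).
\label{eq:F2}
\end{align}
The three lines of (\ref{eq:F2}) come from $J$, $S$ and $f_q$. These expressions fix every leading-power logarithm of $\lambda$ in the Fourier transform of the next-to-next-to-leading order cross section.

At first order we can check the result without using (\ref{eq:fact}). Take $b_2=0$ and define $L_\ell=\ln(E_T/2|\ell_1|)$. For $\ell_1\neq0$ the inverse Fourier transforms are
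\begin{equation}
L\to-\frac{1}{2|\ell_1|},\quad L^2\to-\frac{L_\ell}{|\ell_1|},\quad
\bar L\to-\frac{\theta(\ell_1)}{\ell_1},\quad\bar L^2\to-\frac{2\theta(\ell_1)L_\ell}{\ell_1},\quad
i\,{\rm sgn}\,b_1\to\frac{1}{\pi\ell_1}.
\end{equation}
We also need $f_q(x,\mu_b)=f_q(x,E_T)(1-8aC_F{\cal P}L)$, where ${\cal P}=(P_{qq}\otimes f_q+P_{qg}\otimes f_g)/(2C_Ff_q)$ and the splitting functions are the coefficients of $\alpha_s/2\pi$. The $P_{qg}$ term is the singular part of the subprocess $\gamma+g\to\gamma+q+\bar q$, on which the calculation~\cite{LM} is based. For each flavour, (\ref{eq:F1}) gives
\begin{equation}
\frac{1}{\sigma_{\rm Born}}\frac{d\sigma}{d\ell_1}=\frac{\alpha_sC_F}{\pi|\ell_1|}\times
\begin{cases}
L_\ell-\frac34-\ln\bar v+{\cal P}-\ln R-N/\pi,&\ell_1<0,\\[2pt]
2L_\ell-\frac32-\ln\bar v+{\cal P}+\ln R+N/\pi,&\ell_1>0.
\end{cases}
\label{eq:NLO}
\end{equation}
We have left out the transform of $\Phi_3$, which vanishes for $\ell_1<\varepsilon_\gamma E_T\cos R$.

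Now we integrate over one emission directly in momentum space. Outside the jet, at fixed $\bk_\perp$, the fraction $\alpha_k$ is bounded from below by $\alpha_{\min}=|\bk_\perp|E_TRe^{t}/M^2$. Integration of the initial-state splitting function gives
\begin{equation}
dn_{\rm out}=\frac{\alpha_sC_F}{\pi^2}\frac{d|\bk_\perp|}{|\bk_\perp|}\,d\psi\left[\ln\frac1{\alpha_{\min}}-\frac34+{\cal P}\right],\qquad
\ell_1=-|\bk_\perp|\cos\psi .
\end{equation}
We use $\int_{-\pi/2}^{\pi/2}\ln\cos\psi\,d\psi=-\pi\ln2$. The half plane $\cos\psi>0$ then reproduces the first line of (\ref{eq:NLO}). The other half gives the same expression at $\ell_1>0$, with $N$ replaced by $N'=\int_{\pi/2}^{3\pi/2}t\,d\psi$. Inside the jet, the final-state splitting function integrated down to $\beta_{\min}=2\ell_1/(E_TR^2e^{2t})$ gives
\begin{equation}
dn_{\rm in}=\frac{\alpha_sC_F}{\pi}\frac{d\ell_1}{\ell_1}\int\frac{d\psi}{2\pi}\left[\ln\frac1{\beta_{\min}}-\frac34\right]
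=\frac{\alpha_sC_F}{\pi}\frac{d\ell_1}{\ell_1}\left[L_\ell-\frac34+2\ln R+\frac{N+N'}{\pi}\right].
\end{equation}
The precise form of the positive weight at large angles plays no role here, since $dk_T/k_T=d\ell_1/\ell_1$ at fixed direction. In the sum $N'$ cancels, and we recover the second line of (\ref{eq:NLO}). This confirms the logarithms and the imaginary part of (\ref{eq:F1}), including the dependence on $R$.

The peak is asymmetric, and at NLL accuracy its shape has a closed form. For $b_2=0$ we have $L_J=\ln(\mu_J^2/\mu^2)+(i\pi/2)\,{\rm sgn}\,b_1$. It follows that ${\rm Im}\,{\cal R}=-(\pi/2)\,\omega_J\,{\rm sgn}\,b_1$ and $d\,{\rm Re}\,{\cal R}/d\ln b=\omega_B+\omega_J+{\cal O}(\alpha_s)$, where to this accuracy
\begin{equation}
\omega_B=\frac{2C_F\alpha_s(\mu_b)}{\pi}\ln\frac{E_T}{\mu_b},\qquad
\omega_J=2\int_{\mu_b}^{\mu_J}\frac{d\mu}{\mu}\,\Gamma_c=\frac{4C_F}{\beta_0}\ln\frac{\alpha_s(\mu_b)}{\alpha_s(\mu_J)}.
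\end{equation}
We expand ${\cal R}$ in $\ln b$ around $b=1/|\ell_1|$. The higher derivatives are ${\cal O}(\alpha_s)$ at fixed $\alpha_sL$ and can be dropped. The remaining integral is $\int_0^\infty db\,b^{-\omega}e^{\mp ib}=\Gamma(1-\omega)e^{\mp i\pi(1-\omega)/2}$. For fixed $\omega=\omega_B+\omega_J<1$ we get
\begin{equation}
\frac{d\sigma}{dx\,dv\,dx_\gamma^{\rm LO}}=\sigma_0\sum_qe_q^4f_q(x,\mu_b)\,
\frac{e^{-{\rm Re}\,{\cal R}}\,\Gamma(1-\omega)}{\pi\,|1-x_\gamma^{\rm LO}|}\,\sin\frac{\pi(\omega\pm\omega_J)}{2},
\label{eq:NLL}
\end{equation}
where $\mu_b=b_0|\ell_1|$ and the upper sign refers to $x_\gamma^{\rm LO}<1$. Nearer to the centre, where $\omega$ approaches or exceeds one, the full integral (\ref{eq:xspec}) must be used. The ratio of the two sides of the peak is
\begin{equation}
\frac{d\sigma/dx_\gamma^{\rm LO}\,\big|_{1+\delta}}{d\sigma/dx_\gamma^{\rm LO}\,\big|_{1-\delta}}
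=\frac{\sin(\pi\omega_B/2)}{\sin(\pi\omega_B/2+\pi\omega_J)}.
\label{eq:ratio}
\end{equation}
At this accuracy it depends neither on the parton densities nor on the jet radius. It can therefore be used to test the logarithmic accuracy of any parton shower for this process.

A simple limit is $\alpha_s\to0$, where the events are concentrated at $L\sim\alpha_s^{-1/2}$. There ${\cal R}\to\frac32\Gamma_cL^2$ and $\omega_B=2\omega_J=2\Gamma_cL\to0$. By (\ref{eq:NLL}), the fraction of Compton events with $x_\gamma^{\rm LO}>1$ tends to
\begin{equation}
\int_0^\infty dL\;\Gamma_cL\,e^{-3\Gamma_cL^2/2}=\frac13 .
\end{equation}
Such coupling-independent limits are typical of Sudakov safe quantities~\cite{LT}. The corrections are of order $\sqrt{\alpha_s}$ and need not be small at HERA. The origin of the number is that two thirds of the double logarithm come from recoil, which shifts $x_\gamma^{\rm LO}$ either way, and one third from the jet mass, which only lowers it. This sharpens the conclusion of~\cite{LM} that initial-state showers are important: radiation inside the jet shapes the peak at the same logarithmic order.

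The derivation extends to jets built by adding four-momenta, provided that $\eta^{\rm jet}$ in (\ref{eq:xLO}) is the pseudorapidity of the jet three-momentum ${\mathbf p}_J$. The jet constituents then contribute nothing to $\ell_2$, and their contribution to $\ell_1$ is
\begin{equation}
e^{\eta^{\rm jet}}\left(E_J-|{\mathbf p}_J|\right)=\kappa\sum_{i\in{\rm jet}}k_{Ti}(\cosh\eta_i-\cos\phi_i),\qquad\kappa=1+\tanh\eta^{\rm jet}.
\end{equation}
This is $\kappa$ times the weight used in (\ref{eq:hemi}). For $\kappa$ of order one, (\ref{eq:NNLL}) thus holds with $\bar b\to\kappa\bar b$, $\Phi_2=0$, and $b_1R\to\kappa b_1R$ in (\ref{eq:Phi1}). The formula also describes the jet direction in neutral-current deep inelastic scattering. One only has to replace the two photons by the leptons, change the Born factor and set $r=0$.

Finally, we state what has not been achieved. We have not evaluated the integrals numerically, so we do not claim a better fit to the data than that of~\cite{LM}; the gain is in perturbative accuracy. The resummation does not cover the sample with $x_\gamma^{\rm LO}<0.8$. Nor does it cover the ZEUS variable $x_\gamma^{\rm meas}$, which gives zero weight to particles inside the jet and is non-global. Logarithms of $1/x$ are not resummed beyond DGLAP evolution. Those of $\ell_c/p_\perp$ for $p_\perp\ll\ell_c$, and of $\lambda/\varepsilon_\gamma$ for much tighter isolation, are not resummed either. At HERA $\ell_c/E_T=0.2/v$ is only moderately small, so the matching to NLO will matter. The scale $\mu_b$ is low there, and the large-$b$ region needs non-perturbative input. For $f_q$ and $K$ this input is the same as in SIDIS, while for $S$ it has to be modelled. The photon virtuality, which we neglected, also becomes relevant at $|\bl|\lesssim1$~GeV.

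\section{Conclusion} \indent

We have derived a factorization formula for the direct peak of $\gamma+{\rm jet}$ photoproduction in the variables measured by H1. It rests on the exact identity (\ref{eq:identity}), according to which the displacement of the jet axis is the sum of a transverse recoil, the squared jet mass divided by $2E_T$, and a soft term. The joint distribution in $x_\gamma^{\rm LO}$ and $\Delta\phi$ is therefore global with a standard jet definition. At leading power it depends neither on the parton content of the photon nor on photon fragmentation functions.

With the one-loop soft function calculated here, the $x_\gamma^{\rm LO}$ spectrum near one and the back-to-back $p_\perp$ and $\Delta\phi$ spectra of the direct sample are known at NNLL accuracy. Previously they were available only from NLO calculations and parton showers. The one unknown ingredient for the next logarithmic order in the quark channel is the two-loop constant of the soft function. The formula relates these spectra to the universal TMD quark density, weighted with $e_q^4$ instead of $e_q^2$, and can be applied to the HERA data and at future electron-ion colliders.

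\end{document}
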